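\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\SATP}{\mathsf{SATP}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}

\title{A Short Proof that $\square_{\mu,2}$ is Consistent with the Special Aronszajn Tree Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Susice's theorem that, relative to a weakly compact cardinal above a regular cardinal $\mu$, the principle $\square_{\mu,2}$ is consistent with every $\mu^+$-Aronszajn tree being special. We also prove the version in which a later forcing is anticipated, and with it the result for all regular $\mu$ at once. The hypotheses originally placed on the anticipated forcing need a correction, as we show by an example.
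\end{abstract}

\section{Introduction}

A tree of regular height $\kappa$ is \emph{$\kappa$-Aronszajn} if its levels have size less than $\kappa$ and no branch meets all of them. When $\kappa=\mu^+$, the tree is \emph{special} if it can be colored with $\mu$ colors so that comparable nodes get different colors. The \emph{Special Aronszajn Tree Property} $\SATP(\mu^+)$ says that $\mu^+$-Aronszajn trees exist and are all special.

Baumgartner, Malitz, and Reinhardt \cite{bmr} derived $\SATP(\aleph_1)$ from $\mathsf{MA}_{\aleph_1}$. Laver and Shelah \cite{ls} forced $\SATP(\aleph_2)$ from a weakly compact cardinal. Golshani and Hayut \cite{gh} treated all successors of regular cardinals together, by specializing names for trees in anticipation of later forcing.

A $\square_{\mu,\lambda}$-sequence \cite{jensen,schimmerling} assigns to each limit $\alpha<\mu^+$ a nonempty family $\mathcal C_\alpha$ of at most $\lambda$ clubs of $\alpha$, each of order type at most $\mu$, such that $C\cap\beta\in\mathcal C_\beta$ whenever $\beta<\alpha$ is a limit point of $C\in\mathcal C_\alpha$. If $\lambda\le\mu$, such a sequence yields a special $\mu^+$-Aronszajn tree \cite{jensen}. If $\lambda=1$ and $\mu$ is regular and uncountable, it also yields a nonspecial one \cite{ss}. Susice \cite{susice} proved that $\square_{\mu,2}$ is nevertheless consistent with $\SATP(\mu^+)$, by starting the Laver--Shelah iteration with a poset of Cummings and Schimmerling \cite{cs}.

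Sections 2 and 3 contain a complete proof of this theorem. The forcing is Susice's, and the issue is its chain condition. From \cite{ls} we keep the idea of splitting a condition into two which agree on their lower parts and whose upper nodes are separated. From \cite{susice} we keep the idea of placing the clubs of both conditions on the square sequence. Common reducts of pairs also appear in the treatments of the Laver--Shelah method by Krueger \cite{krueger} and by Ben-Neria and Gilton \cite{bg}.

The simplification lies in the order of the argument. We first extend a pair until everything that can be separated has been separated, and only then check, by induction on coordinates, that nothing was left out. We never need the lower part of a condition to be a reduct of it. This removes the factor analysis of the square poset, the reflection of the iteration to smaller inaccessibles, the pressing-down and $\Delta$-system arguments, and the division into cases by cofinality.

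Sections 4 and 5 add anticipation and recover the other consistency results of \cite{susice} from the same large cardinals. One statement is changed. Theorem 10 of \cite{susice} allows the anticipated forcing to be any $\mu$-c.c.\ iteration whose quotients add no branches. Section 6 shows that these properties do not suffice to preserve $\kappa$. We assume instead that the anticipated forcing is \emph{tame}, and verify this in each application.

\section{Limits in the Cummings--Schimmerling Poset}

Fix a regular uncountable $\mu$ and an inaccessible $\kappa>\mu$. Call a limit ordinal \emph{small} if its cofinality is less than $\mu$, and \emph{large} otherwise.

\begin{defn}[\cite{cs,susice}]
A condition in $\Sq=\Sq(\mu,\kappa)$ is a function $s$ on a closed set $d\subseteq\kappa$ of size less than $\mu$ which contains $0$ and the predecessor of each of its successor elements. Its value at nonlimits is empty, and for limit $\alpha\in d$:
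\begin{enumerate}[(1)]
\item If $\alpha$ is small, $s(\alpha)$ consists of one or two clubs of $\alpha$ contained in $d$.
\item If $\alpha$ is large, $s(\alpha)=\{c\}$, where $c\subseteq d\cap\alpha$ is closed and $\max c=\max(d\cap\alpha)$.
\item If $\beta<\alpha$ is a limit point of $c\in s(\alpha)$, then $c\cap\beta\in s(\beta)$.
\end{enumerate}
An extension enlarges the domain, keeps the values at small ordinals, and end-extends the sets at large ordinals. The poset $\Sq^+$ is defined likewise, with $\kappa\in d\subseteq\kappa+1$.
\end{defn}

Suppose that $\eta$ is not a limit point of $\dom s$ and that $r\le s\res\eta$ has domain contained in $\eta$. We can \emph{glue} $r$ to $s$: replace $s\res\eta$ by $r$ and, if the first point of $\dom s\setminus\eta$ is large, append $\max\dom r$ to its set. In particular, $s\mapsto s\res\kappa$ projects $\Sq^+$ onto $\Sq$.

Now take a directed family of fewer than $\mu$ conditions. Let $d$ be the union of their domains, and for large $\alpha\in d$ let $c_\alpha$ be the union of their sets at $\alpha$. Call $\nu$ \emph{new} if it is a limit point of $d$ outside $d$. If $\nu<\sup d$ is new, then $\alpha=\min(d\setminus\nu)$ is neither a successor nor small. So $\alpha$ is large and $c_\alpha$ is club in $\nu$. Place $c_\alpha$ at $\nu$ and $c_\alpha\cup\{\nu\}$ at $\alpha$. At the other large $\alpha\in d$ place $c_\alpha$, and at small $\alpha\in d$ keep the given value. If $d$ has a maximum, this defines a lower bound. Thus $\Sq^+$ is ${<}\mu$-directed closed.

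If the family is a descending sequence $\langle s_i\rangle$ and $\sup d$ is new, also place at $\sup d$ the set $e$ of all the ordinals $\max\dom s_i$. A \emph{limit} of the sequence is a condition obtained by this construction, possibly with a second club added at a new point.

\begin{lem}\label{limits}
Consider descending sequences of limit length less than $\mu$ in which a limit was taken at every earlier limit stage.
\begin{enumerate}[(a)]
\item Every such sequence has a limit.
\item Let $\eta$ be large. Suppose that, after restriction to $\eta$, every term of either of two such sequences is extended by a term of the other. Then they have limits with the same restriction to $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Only $e$ needs checking. Let $\beta<\sup d$ be a limit point of $e$, and let $i$ be least with $\max\dom s_i\ge\beta$. Then $i$ is a limit stage, so $\max\dom s_i=\beta$ and $e\cap\beta\in s_i(\beta)$.

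(b) The two constructions agree below $\eta$, except that they may place different clubs at $\sup(d\cap\eta)$ when this point is new. Give both clubs to both conditions.
\end{proof}

Any condition with domain contained in $\alpha<\kappa$ has an extension whose domain has maximum $\alpha$. This follows by induction on $\alpha$. The successor and large cases are immediate, and for small $\alpha$ we run through a cofinal sequence, taking limits. By gluing, every $\alpha<\kappa$ enters the domain of the generic. Each large $\alpha$ therefore receives a club of order type at most $\mu$. So $\kappa=\mu^+$ and $\square_{\mu,2}$ hold in any further extension in which $\mu$ and $\kappa$ are still cardinals.

\section{Obtaining $\square_{\mu,2}+\SATP(\mu^+)$}

\begin{theorem}[\cite{susice}]\label{main}
Let $\mu$ be regular and uncountable, let $\kappa>\mu$ be weakly compact, and let $\delta$ be a cardinal. Some $\kappa$-c.c.\ poset which adds no sequences of length less than $\mu$ forces
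\[
\kappa=\mu^+\ \land\ \square_{\mu,2}\ \land\ \SATP(\kappa)\ \land\ 2^\mu\ge\delta .
\]
\end{theorem}

We call $\{\xi\}\times\mu$ the $\xi$th \emph{level} of $\kappa\times\mu$. Replacing a $\mu^+$-tree by $\mu$ disjoint copies of itself, we always assume that these are its levels.

\begin{defn}
A \emph{coloring iteration} $\langle\PP_\gamma\rangle$ is given by $\PP_\beta$-names $\dot E_\beta$, for $\beta>0$, for graphs on $\kappa\times\mu$. A condition $p\in\PP_\gamma$ consists of $p(0)\in\Sq$ and, for fewer than $\mu$ many $\beta\in(0,\gamma)$, a partial function $p(\beta)\colon\kappa\times\mu\to\mu$ of size less than $\mu$, such that $p\res\beta\in\PP_\beta$ forces $p(\beta)$ to be a proper coloring of $\dot E_\beta$. The order is coordinatewise extension. The \emph{entries} of $p$ are the triples $(\beta,x,i)$ with $\beta>0$ and $p(\beta)(x)=i$.
\end{defn}

A \emph{limit} in $\PP_\gamma$ is formed by taking a limit at coordinate $0$ and the union of the entries. By Lemma \ref{limits}, $\PP_\gamma$ is $\mu$-strategically closed. A vertex can always be given an unused color, so the generic colors all of $E_\beta$.

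Suppose that every condition poses fewer than $\mu$ tasks, each of which can be done by extending and then stays done. To \emph{close off} is to do these tasks in turn, taking limits, and to repeat this $\omega$ times. The final limit has done all of its own tasks.

Let $\theta$ be large. Let $M\prec H_\theta$ have size $\kappa$, contain the iteration, include $V_\kappa$, and be closed under ${<}\kappa$-sequences. Weak compactness gives an elementary $j\colon M\to N$ with critical point $\kappa$, where $N$ is transitive and closed under ${<}\kappa$-sequences \cite{cummings}. Note that $j(a)=j[a]$ if $a\in M$ has size less than $\kappa$. A vertex of $j(\kappa)\times\mu$ is \emph{low} if its level is below $\kappa$, and \emph{high} otherwise.

Let $\gamma\in M$. The \emph{trace} of $p\in j(\PP_\gamma)$ consists of $p(0)\res\kappa$ and those triples in $M$ which $j$ sends to entries of $p$. It belongs to $M$, though it need not be a condition. A pair $(p,q)$ is \emph{matched} if $p$ and $q$ have the same trace. By Lemma \ref{limits}(b) we can take limits of matched pairs and stay matched.

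Suppose that $\PP_\gamma$ is $\kappa$-c.c. Then every maximal antichain of $\PP_\gamma\cap M$ belongs to $M$. Hence $\PP_\gamma\cap M$ is a regular subposet of $\PP_\gamma$, and $j$ embeds it completely into $j(\PP_\gamma)$. So every $p\in j(\PP_\gamma)$ has a \emph{reduct}: a condition $r\in\PP_\gamma\cap M$ such that $j(r')$ is compatible with $p$ for all $r'\le r$ in $M$. A pair is \emph{linked} if it has a common reduct. A condition below $j(r)$ has a reduct below $r$, which gives:
\begin{itemize}
\item[($*$)] If $r$ is a common reduct of $p$ and $q$, and $p'\le p,j(r)$, then $p'$ and $q$ have a common reduct below $r$.
\end{itemize}

\begin{lem}\label{reducts}
Suppose that $\PP_\gamma$ is $\kappa$-c.c.
\begin{enumerate}[(a)]
\item For each $p\in j(\PP_\gamma)$ there is $C\in M$ such that $p\in j(C)$ and every member of $C\cap M$ is a reduct of $p$.
\item Every linked pair has a matched extension.
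\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a maximal antichain $A_0\cup A_1$ of $\PP_\gamma\cap M$ such that $A_0$ consists of reducts of $p$ and $p$ is incompatible with every member of $j[A_1]$. Let $C$ be the set of conditions incompatible with every member of $A_1$.

(b) Let $r$ be a common reduct of $p$ and $q$. Since $j(r)$ is compatible with $p$, elementarity lets us extend $r$ in $M$ so that it extends the trace of $p$. Do the same for $q$. Two applications of ($*$) now give a linked extension of $(p,q)$ both of whose traces extend both of the old traces. Repeat this $\omega$ times and apply Lemma \ref{limits}(b).
\end{proof}

\begin{defn}
Let $\beta\in M$ and let $x,y$ be high. A pair $(p,q)$ \emph{separates} $(\beta,x,y)$ if there are $\PP_\beta$-names $\dot X,\dot Y\in M$, forced to be sets of vertices with no $\dot E_\beta$-edge between them, such that
\[
p\res j(\beta)\Vdash x\in j(\dot X)\qquad\text{and}\qquad q\res j(\beta)\Vdash y\in j(\dot Y).
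\]
Stage $\beta$ is \emph{separable} if $\PP_\beta$ is $\kappa$-c.c.\ and, for all such $j,M,x,y$, every linked pair in $j(\PP_\beta)$ has a linked extension separating $(\beta,x,y)$.
\end{defn}

\begin{lem}\label{trees}
If $\PP_\beta$ is $\kappa$-c.c.\ and forces that $\dot E_\beta$ is the comparability graph of a $\kappa$-Aronszajn tree $T$, then stage $\beta$ is separable.
\end{lem}

\begin{proof}
Let $G$ be generic for $\PP_\beta\cap M$ and contain a common reduct of $p$ and $q$. Then $T$ lies in $V[G]$, and is Aronszajn there because $G$ extends to a $\PP_\beta$-generic. Let $H_0\times H_1$ be generic over $V[G]$ for the square of the quotient $j(\PP_\beta)/G$, with $p\in H_0$ and $q\in H_1$. Lift $j$ to $j_e\colon M[G]\to N[H_e]$ for $e<2$.

The low predecessors of $x$ in $j_0(T)$ and those of $y$ in $j_1(T)$ form cofinal branches of $T$. These are distinct, since $V[H_0]\cap V[H_1]=V[G]$. Choose distinct nodes of the two branches on one level, and let $\dot X,\dot Y$ name the cones above them. Some extension of $(p,q)$ in $H_0\times H_1$ forces what is required. It is linked, since each of its two conditions has a reduct in $G$.
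\end{proof}

\begin{lem}\label{amalg}
Suppose that all stages below $\gamma$ are separable, and let $\gamma\in M$. Every matched pair in $j(\PP_\gamma)$ has a matched extension $(p,q)$ for which there is $C\in M$, with $p\in j(C)$, such that:
\begin{itemize}
\item[($**$)] For all $c\in C\cap M$, the conditions $c(0)$ and $q(0)$ are compatible, and any common extension of them forms a condition together with the entries of $j(c)$ and $q$.
\end{itemize}
Consequently $\PP_\gamma$ is $\kappa$-c.c., and matched pairs in $j(\PP_\gamma)$ are linked.
\end{lem}

\begin{proof}
A \emph{task} of a matched pair $(p,q)$ is a triple $(\beta,x,y)$ with $\beta\in M$, $x\in\dom p(j(\beta))$, $y\in\dom q(j(\beta))$, and $x,y$ high. It is done if the pair separates it or no matched extension does. Close off, so that $(p,q)$ has done all its tasks. Fix witnesses $\dot X,\dot Y$ for each separated task.

Let $B$ be the set of nonzero $\beta\in M\cap\gamma$ with $q(j(\beta))\ne\emptyset$. For $\beta\in B$, let $C_\beta$ be given by Lemma \ref{reducts}(a) for $p\res j(\beta)$, and list the high vertices of $p(j(\beta))$ as $\langle x_{\beta,k}\rangle_k$. Let $C$ consist of those $c\in\PP_\gamma$ such that $c(0)\le p(0)\res\kappa$ and, for each $\beta\in B$:
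\begin{itemize}
\item $c\res\beta\in C_\beta$, and $c(\beta)$ extends the low part of $p(j(\beta))$;
\item the other vertices of $c(\beta)$ can be listed as $\langle u_{\beta,k}\rangle_k$ so that $c\res\beta\Vdash u_{\beta,k}\in\dot X$ whenever $\dot X$ was fixed for a task $(\beta,x_{\beta,k},y)$.
\end{itemize}
This definition uses fewer than $\mu$ parameters, all from $M$. So $C\in M$, and $p\in j(C)$.

Let $c\in C\cap M$. Since $c(0)\le q(0)\res\kappa$, we can glue $c(0)$ to $q(0)$. Let $a$ be formed as in ($**$). We show by induction that its initial segments are conditions. Only the coordinates $j(\beta)$ with $\beta\in B$ receive entries from both sides, so suppose that $\beta\in B$ and $a\res j(\beta)$ is a condition.

This condition has a reduct below $c\res\beta\in C_\beta$, which shows that $(p\res j(\beta),q\res j(\beta))$ is linked. By separability and Lemma \ref{reducts}(b), each task at $\beta$ is separated by a matched extension of this pair. Restoring the coordinates from $j(\beta)$ on gives a matched extension of $(p,q)$. Hence $(p,q)$ already separates every task at $\beta$.

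The function $j(c)(j(\beta))=c(\beta)$ has only low vertices and extends the low part of $q(j(\beta))$. So it remains to compare a vertex $u_{\beta,k}$ with a high vertex $y$ of $q(j(\beta))$. If $\dot X,\dot Y$ are the witnesses for $(\beta,x_{\beta,k},y)$, then $a\res j(\beta)$ forces $u_{\beta,k}\in j(\dot X)$ and $y\in j(\dot Y)$. Thus it forces them to be nonadjacent. This proves ($**$).

Suppose that $A\subseteq\PP_\gamma$ is an antichain of size $\kappa$. Take $M$ with $A\in M$, and begin with the pair $(b,b)$ for some $b\in j(A)\setminus j[A]$. By elementarity some $c\in C\cap M$ extends a member of $A$. By ($**$), $b$ is then compatible with a member of $j[A]$, a contradiction.

Finally, now that $\PP_\gamma$ is $\kappa$-c.c., Lemma \ref{reducts}(a) lets us choose $c\in C\cap M$ to be a reduct of $p$. Then a reduct of $a$ below $c$ links $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
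Increase $\delta$ so that it is regular and $\delta^\kappa=\delta$. Define an iteration of length $\delta$, with bookkeeping that lists cofinally often each name of size at most $\kappa$ for a relation on $\kappa\times\mu$. If the name listed at $\beta$ is forced by $\PP_\beta$ to be a $\kappa$-Aronszajn tree, use its comparability graph. Otherwise use the empty graph, for which separation is trivial. By induction, Lemmas \ref{trees} and \ref{amalg} show that $\PP_\gamma$ is $\kappa$-c.c.\ for all $\gamma\le\delta$.

So $\PP_\delta$ forces $\kappa=\mu^+$ and $\square_{\mu,2}$, and hence that $\kappa$-Aronszajn trees exist. Each such tree has a name of size $\kappa$ which is forced to be Aronszajn. This is a $\PP_\beta$-name for an Aronszajn tree for all sufficiently late $\beta<\delta$, so the tree is specialized. By density, the $\delta$ generic colorings differ pairwise on level $0$, so $2^\mu\ge\delta$.
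\end{proof}

\section{Anticipating Tame Forcing}

Let $\dot T$ be a $\QQ$-name for a $\kappa$-tree. In the graph $E(\QQ,\dot T)$, two distinct vertices are adjacent if some condition forces them to be comparable. A proper coloring of this graph specializes every interpretation of $\dot T$. This is the anticipation device of \cite{gh}.

\begin{defn}
A $\mu$-c.c.\ poset $\QQ$ is \emph{$\mu$-tame} if it has a presentation of the following form. Conditions are partial functions from a set $I$ into a set of size $\mu$. Their domains have size less than a fixed infinite $\nu<\mu$, where $\lambda^{<\nu}<\mu$ for all $\lambda<\mu$. The set $I$ is covered by a family of subsets of size at most $\mu$, whose nonempty unions are called \emph{closed}. For closed $Y$, with $\QQ_Y=\{q\in\QQ:\dom q\subseteq Y\}$, we require:
\begin{enumerate}
\item[(T1)] Restriction to $Y$ is an order-preserving map into $\QQ_Y$, and $q\le q\res Y$. Two conditions whose domains meet only inside $Y$ are compatible if their restrictions are. (So $\QQ_Y$ is a regular subposet.)
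\item[(T2)] The quotient $\QQ/\QQ_Y$ adds no cofinal branch to any tree whose height has cofinality $\mu$.
\end{enumerate}
\end{defn}

For example, every $\mu$-c.c.\ poset of size $\mu$ is tame, with a single coordinate. Tameness passes down from a generic extension to a ground model containing the presentation; for (T2) this is mutual genericity. If $\kappa=\mu^+$, a $\QQ$-name for a $\kappa$-tree depends only on a closed set of size at most $\kappa$. So in studying $E(\QQ,\dot T)$ we may assume that conditions are partial functions from $\kappa$ to $\mu$, and that $\QQ$, its presentation, and $\dot T$ are coded by a subset of $\kappa$.

\begin{theorem}\label{tame}
The poset in Theorem \ref{main} can be chosen so that the displayed statement remains true after any further $\mu$-tame forcing.
\end{theorem}

We use Easton's lemma in the following form. \emph{If $\QQ$ is $\mu$-c.c., then after $\mu$-strategically closed forcing it is still $\mu$-c.c., and every $\QQ$-name for a $\mu$-Aronszajn tree is still such a name.} Otherwise a descending $\mu$-sequence, deciding longer and longer parts of an antichain or of a $\QQ$-name for a branch, would produce one in the ground model.

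Call a graph on $\kappa\times\mu$ \emph{thin} if, for each $\xi<\kappa$, the neighborhoods of its vertices have fewer than $\kappa$ different intersections with $\xi\times\mu$. Let $\PP=\PP_\gamma$ have separable stages and thin graphs. We consider two pairs of models $V[G]\subseteq W$:
\begin{enumerate}[(i)]
\item $G$ is $\PP$-generic and $W$ is an extension by $\PP^+$, the poset obtained by replacing $\Sq$ with $\Sq^+$.
\item $G$ is $\PP\cap M$-generic and $W=V[H_0\times H_1]$, as in Lemma \ref{trees}.
\end{enumerate}
In case (ii), ($*$) shows that $H_0\times H_1$ is generic for the poset of linked pairs. The matched pairs form a dense subset of this poset, by Lemmas \ref{reducts} and \ref{amalg}. So in both cases $W$ has no new sequences of length less than $\mu$.

\begin{lem}\label{cut}
In both cases, every subset of $\mu$ in $V[G]$ lies in a model $V'\subseteq V[G]$ of which $W$ is a $\mu$-strategically closed extension.
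\end{lem}

\begin{proof}
We cut the iteration at a level of countable cofinality. For $Z=(Y,\alpha)$ with $0\in Y\subseteq\gamma$, let $p|Z$ consist of $p(0)\res(\alpha+1)$ and the entries of $p$ with coordinate in $Y$ and level below $\alpha$. Let $\PP_Z=\{p\in\PP:p|Z=p\}$. Using thinness and the $\kappa$-c.c., build in $\omega$ steps a set $Y$ of size less than $\kappa$ and a limit ordinal $\alpha=\sup_k\alpha_k<\kappa$, with each $\alpha_k<\alpha$, such that:
\begin{itemize}
\item $\PP_Z$ includes maximal antichains of $\PP$ deciding membership in the given subset of $\mu$.
\item For $\beta\in Y\setminus\{0\}$ and $u,v$ below level $\alpha$, it includes a maximal antichain of $\PP_\beta$ deciding whether $u\mathrel{E_\beta}v$.
\item For $\beta\in Y\setminus\{0\}$ and $k<\omega$, it is forced that every vertex has a \emph{$k$-twin}: a vertex below level $\alpha$ with the same color at $\beta$ and the same $E_\beta$-neighbors below level $\alpha_k$.
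\end{itemize}
Call $p$ \emph{full} if $\alpha\in\dom p(0)$ and, for all such $\beta$ and $k$, each vertex of $p(\beta)$ has a $k$-twin in $p(\beta)$, with $p\res\beta$ forcing the equality of neighbors. Closing off shows that full conditions are dense.

Suppose that $p$ is full and that $r\in\PP_Z$ extends $p|Z$ coordinatewise. Let $p+r$ result from replacing $p|Z$ by $r$. By induction on coordinates, this is a full condition. Indeed, suppose that a vertex $u$ of $r(\beta)$ below level $\alpha_k$ has the same color as a vertex $y$ of $p(\beta)$. The $k$-twin of $y$ is in $r(\beta)$, so $u$ is forced to be adjacent neither to it nor to $y$.

Also, $p|Z$ is a condition for every full $p$, again by induction on coordinates. If it first fails at $\beta$, then $(p|Z)\res\beta$ is compatible with some $a\in\PP_Z\cap\PP_\beta$ forcing that $p(\beta)$ is improper. Take a full common extension $p'\in\PP_\beta$. By induction $p'|Z$ is a condition, and then $(p\res\beta)+(p'|Z)$ extends both $p\res\beta$ and $a$, which is absurd.

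Thus $p\mapsto p|Z$ is a projection from the full conditions of $\PP^+$ to $\PP_Z$. In case (ii), choose $Z\in M$ and apply the above in $N$, identifying $\PP_Z$ with $j(\PP_Z)=j[\PP_Z]$. Matched pairs of full conditions are dense, since ($*$) and Lemma \ref{reducts}(b) allow us to close off on both sides. They project to $\PP_Z$ as well, since $(p+r,q+r)$ is matched when $(p,q)$ is.

Let $V'=V[G\cap\PP_Z]$. Then $W$ is an extension of $V'$ by the full conditions, or pairs, which project into $G$. At a limit stage of a descending sequence $\langle p_i\rangle$ in this poset, distributivity gives $r\in G\cap\PP_Z$ below all $p_i|Z$. Play a limit of $\langle p_i+r\rangle$, matched in case (ii). Adding $r$ changes nothing above $\alpha$, so the proof of Lemma \ref{limits} applies. The limit is full and projects to $r$.
\end{proof}

\begin{lem}\label{anticipate}
Suppose that each $\dot E_\beta$ either names the empty graph or is forced to be $E(\QQ,\dot T)$, for some $\mu$-tame $\QQ$ and some $\QQ$-name $\dot T$ for a $\kappa$-Aronszajn tree. Then all the graphs are thin and all the stages are separable. In particular, the iteration is $\kappa$-c.c.
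\end{lem}

\begin{proof}
By induction and Lemma \ref{amalg}, $\PP_\beta$ is $\kappa$-c.c. It forces $\mu^{<\mu}=\mu$, so $|\QQ_Y|\le\mu$ whenever $|Y|\le\mu$.

For thinness, take a closed $Y$ of size at most $\mu$ such that $\QQ_Y$ decides $\dot T$ up to and including level $\xi$. For $y$ above level $\xi$, take a maximal antichain of conditions $q$ deciding its predecessor $u_q$ on that level. The neighbors of $y$ below level $\xi$ are determined by the set of pairs $(q\res Y,u_q)$, and there are at most $\mu$ such sets.

For separability, take $G$, $H_e$, and $j_e$ as in Lemma \ref{trees}, and let $W=V[H_0\times H_1]$. Then $\QQ$ is still $\mu$-c.c.\ in $W$. Indeed, by the $\Delta$-system lemma and (T1), an antichain of size $\mu$ would give one in $\QQ_Y$ for a closed $Y\in V[G]$ of size at most $\mu$. Lemma \ref{cut} and Easton's lemma exclude this.

In $M[G]$, write $I$ as a continuous increasing union of closed sets $\langle Y_\xi:\xi<\kappa\rangle$ of size at most $\mu$, with $\QQ_{Y_\xi}$ deciding $\dot T$ below level $\xi$. The $\kappa$th term of the image of this sequence under $j_e$ is $I$. So $I$ is closed for $j_e(\QQ)$, we have $j_e(\QQ)_I=\QQ$, and $\dot T$ names the low part of $j_e(\dot T)$. In $N[H_e]$ the cofinality of $\kappa$ is $\mu$.

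By (T2) and the $\mu$-c.c., there is a set $\mathcal B_0\in N[H_0]$ of fewer than $\mu$ many $\QQ$-names such that $j_0(\QQ)$ forces one of them to give the low predecessors of $x$. We may assume that each is forced to be a cofinal branch of $\dot T$ or empty. Choose $\mathcal B_1\in N[H_1]$ likewise for $y$.

If $g$ is $\QQ$-generic over $W$, then $H_0$ and $H_1$ are mutually generic over $V[G][g]$, where the tree is Aronszajn. So no branch from $\mathcal B_0$ equals one from $\mathcal B_1$. Since $\QQ$ is $\mu$-c.c.\ in $W$, there is a single level $\xi<\kappa$ on which the two families are forced to be disjoint. Let $\dot D$ name the set of nodes on level $\xi$ of the branches in $\mathcal B_0$. It can be taken to be a subset of $V_\kappa$ of size less than $\mu$, so it lies in $M$ and is fixed by $j$.

Let $\dot X$ name the set of vertices above level $\xi$ which $\QQ$ forces to have a predecessor in $\dot D$. Let $\dot Y$ name the set of those which it forces to have none. No edge joins these sets, and some extension of $(p,q)$ in $H_0\times H_1$ separates $(\beta,x,y)$ by means of them.
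\end{proof}

The iteration in \cite[Theorem 10]{susice} is a coloring iteration with graphs $E(\II^1_\beta,\dot T_\beta)$. So Lemma \ref{anticipate} supplies its chain condition whenever the anticipated posets $\II^1_\beta$ are tame.

\begin{proof}[Proof of Theorem \ref{tame}]
Repeat the proof of Theorem \ref{main}, now listing names for codes of pairs $(\QQ,\dot T)$ and using Lemma \ref{anticipate}. Suppose that in the final model $\QQ$ is tame and $\dot T$ names an Aronszajn tree. The same holds at every stage at which their code is present, so $E(\QQ,\dot T)$ is colored. The other three statements are preserved by $\mu$-c.c.\ forcing.
\end{proof}

To verify tameness, consider any iteration with finitely many coordinates holding square posets, whose other coordinates hold partial colorings from the ground model that the preceding coordinates force to be proper. Call $Y$ \emph{self-contained} if it contains the square coordinates and, for every coloring coordinate in $Y$, each adjacency in its graph is decided by a maximal antichain supported on the preceding coordinates in $Y$.

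Such sets are closed under unions and satisfy (T1). Indeed, suppose that the domains of $q$ and $q'$ meet only inside $Y$, and that a condition $r$ supported in $Y$ extends both restrictions. Then using $r$ on $Y$ and $q\cup q'$ elsewhere gives a condition. That $q\res Y$ is a condition follows by the induction used for $p|Z$ in Lemma \ref{cut}. If the iteration is $\lambda$-c.c.\ and its graphs have size at most $\lambda$, then self-contained sets of size at most $\lambda$ cover the coordinates. So only (T2) will need an argument.

\begin{cor}\label{both}
If there is a weakly compact cardinal, then some generic extension satisfies $\square_{\omega_1,2}+\SATP(\aleph_2)+\SATP(\aleph_1)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{tame} with $\mu=\omega_1$. Then specialize all $\aleph_1$-Aronszajn trees by the finite support iteration $\QQ$ of finite specializations, which is c.c.c.\ \cite{bmr}. We check that any iteration of this form is $\omega_1$-tame.

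For self-contained $Y$, the quotient $\QQ/\QQ_Y$ is again such an iteration. Its trees have no uncountable branches, because they become special while $\omega_1$ is preserved. Chodounsk\'y and Zapletal \cite{cz} prove that the finite specialization of such a tree is Y-c.c., that Y-c.c.\ is preserved by finite support iteration, and that a Y-c.c.\ poset adds no new function on the ordinals all of whose restrictions to countable ground model sets are old. This gives (T2).
\end{proof}

\section{The Result at All Regular Cardinals}

\begin{theorem}\label{block}
Let $\mu$ be regular and uncountable, with infinitely many supercompact cardinals above it. Some generic extension satisfies $\square_{\mu^{+n},2}+\SATP(\mu^{+n+1})$ for all $n<\omega$, and also $\SATP(\aleph_1)$ if $\mu=\omega_1$.
\end{theorem}

We interleave iterations as in \cite{gh}, and thread the square sequences to recover supercompactness as in \cite{susice}. The following consequence of ($**$) lets each iteration anticipate those below it.

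\begin{lem}\label{branches}
If all stages of $\PP=\PP_\gamma$ are separable and $Y$ is self-contained, then $\PP/\PP_Y$ adds no cofinal branch to a tree whose height has cofinality $\kappa$.
\end{lem}

\begin{proof}
We may assume that the tree $A$ has height $\kappa$ and ordinals as nodes. Suppose that $p_0$ forces $\dot b$ to be a new branch, and put these objects in $M$. Take $p_1\le j(p_0)$ deciding the node $z$ of $j(\dot b)$ on level $\kappa$. Apply Lemma \ref{amalg} to $(p_1,p_1)$ to obtain $(p,q)$ and $C$. Let $G$ be $\PP$-generic and contain a common reduct of $p$ and $q$ below $p_0$. Let $H\ni q$ be generic for $j(\PP)/(G\cap M)$, and lift $j$.

Let $D$ be the set of $u\in M$ which are forced into $\dot b$ by some $c\in C\cap M$ with $c\res Y\in G$. Then $D\in V[G\cap\PP_Y]$. For each $\xi<\kappa$, the members of $C\cap M$ which force a particular node above level $\xi$ into $\dot b$ are predense below any reduct of $p$, by elementarity. So $D$ contains cofinally many nodes of $b$.

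Let $c$ witness $u\in D$, and take $h\in H$ below $j(c\res Y)$ and $q$. Form the condition $a$ of ($**$) using $h(0)$. It forces $j(u)$ and $z$ to be comparable, and hence so does $a\res j(Y)$, which is extended by $h$. So $j(u)$ lies below $z$ in $j(A)$. Thus $D$ is a chain, and its downward closure is $b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
Let $\kappa_{-1}=\omega$ and $\kappa_0=\mu$. By iterating Laver's preparation \cite{laver} above $\mu$, assume that $\kappa_1<\kappa_2<\cdots$ lie above $\mu$ and that each of these $\kappa_n$ remains supercompact after any ${<}\kappa_n$-directed closed forcing. Let $\lambda=\sup_n\kappa_n$, and take a regular $\delta$ with $\delta^{2^\lambda}=\delta$.

\emph{The forcing.} We define a poset $\II$ whose coordinates have \emph{ranks} $n<\omega$, with rank $0$ used only if $\mu=\omega_1$. For $0<n<\omega$, coordinate $n$ has rank $n$ and holds $\Sq(\kappa_{n-1},\kappa_n)$. A coordinate $\beta\in[\omega,\delta)$ of rank $n$ holds a partial coloring of $\kappa_n\times\kappa_{n-1}$, with colors in $\kappa_{n-1}$ and size less than $\kappa_{n-1}$. The coordinates below $\beta$ of rank at least $n$ must force it to be proper for a graph $\dot E_\beta$ named by those coordinates. A condition uses fewer than $\kappa_{n-1}$ coordinates of rank $n$. A subscript $\beta$ denotes restriction to the coordinates below $\beta$.

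Let $V_n$ be the extension by the ranks above $n$. Let $V_n^+\supseteq V_n$ be the extension obtained by replacing each $\Sq$ in those ranks with $\Sq^+$. This last forcing is ${<}\kappa_n$-directed closed, so for $n>0$ the cardinal $\kappa_n$ is weakly compact in $V_n^+$. Let $\QQ^n\in V_n$ be the remaining forcing, on the ranks at most $n$. Neither model has new ${<}\kappa_n$-sequences, so in both, $\QQ^n$ is the iteration of its coordinates in order of decreasing rank. Thus for $n>0$ it is equivalent to $\PP^n*\QQ^{n-1}$, where $\PP^n$ is a coloring iteration for $(\kappa_{n-1},\kappa_n)$. Let $\QQ^{-1}$ be trivial.

Bookkeeping assigns to $\beta$ a rank $n$ and an $\II_\beta$-name $\dot T_\beta$. We put $E_\beta=E(\QQ^{n-1}_\beta,\dot T_\beta)$ if $\dot T_\beta$ passes the following \emph{test}: it is forced to be a $\kappa_n$-Aronszajn tree by the version of $\II_\beta$ with $\Sq^+$ in the ranks above $n$. Otherwise $E_\beta$ is empty. By the $\Delta$-system lemma $\II$ is $(2^\lambda)^+$-c.c., so we can list every nice name for a subset of $\lambda$ cofinally often with every rank.

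\emph{The chain condition.} We claim that in $V_n^+$ each $\QQ^n_\gamma$ is $\kappa_n$-c.c.\ and satisfies (T2), at cofinality $\kappa_n$, for all self-contained sets. It is then $\kappa_n$-tame there, and in the intermediate models that contain the iteration. We use induction on $n$, and within that on $\gamma$.

Let $\beta<\gamma$ have rank $n$ and pass the test. The coordinates from $\beta$ on of rank above $n$ form a ${<}\kappa_n$-closed forcing over the earlier ones, and $\QQ^n_\beta$ is $\kappa_n$-c.c. By Easton's lemma, $\dot T_\beta$ is a $\QQ^n_\beta$-name for an Aronszajn tree in $V_n^+$. For $n=0$ the claim now follows from the proof of Corollary \ref{both}. For $n>0$, the poset $\QQ^{n-1}_\beta$ is tame in $V_{n-1}^+$, and hence in the smaller extension of $V_n^+$ by $\PP^n_\beta$. So Lemma \ref{anticipate} applies to $\PP^n_\gamma$, and $\QQ^n_\gamma$ is $\kappa_n$-c.c.

For (T2), work over $V_n^+$ and write the generic as $G*g$. Let $b$ be a cofinal branch of a tree in $V_n^+[G_Y][g_Y]$ whose height has cofinality $\kappa_n$. Over $V_n^+[G][g_Y]$ the remaining forcing is $\kappa_{n-1}$-c.c. So the Boolean values $\|u\in\dot b\|$ for $u\in b$ are eventually constant, as otherwise they would drop $\kappa_{n-1}$ times below a single node. The final value determines $b$, so $b\in V_n^+[G][g_Y]$.

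Take a $(\QQ^{n-1}_\gamma)_Y$-name for $b$ in $V_n^+[G]$, and work below a condition forcing it to be a branch. Names for single nodes have size less than $\kappa_{n-1}$, so $G$ adds none. Modulo forced equality, the names for nodes on specified levels form a tree in $V_n^+[G_Y]$, and our name gives a cofinal branch of it. By Lemma \ref{branches} this branch is in $V_n^+[G_Y]$, which proves the claim.

It follows that $\II$ forces $\kappa_n=\mu^{+n}$ and $\square_{\kappa_n,2}$ for all $n<\omega$.

\emph{Every tree passes the test.} Let $\II$ force that $\dot T$ is a $\kappa_n$-Aronszajn tree. The models $V_{n+1}$ and $V_{n+1}^+$ have the same nice $\QQ^{n+1}$-names for subsets of $\kappa_n$, since these have size less than $\kappa_{n+1}$. So $\dot T$ is a $\QQ^n$-name for an Aronszajn tree in the extension of $V_{n+1}^+$ by $\PP^{n+1}$.

There it is a $\QQ^n_Y$-name for a self-contained $Y$ of size at most $\kappa_n$, and $(\QQ^n_Y,\dot T)$ is coded by a subset of $\kappa_n$. By case (i) of Lemma \ref{cut} and Easton's lemma, $\QQ^n_Y$ forces $\dot T$ to be Aronszajn over $V_n^+$. By (T2), so does $\QQ^n$. Hence $\dot T$ passes the test at all sufficiently late stages, and is specialized.
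\end{proof}

\begin{theorem}
If there is a proper class of supercompact cardinals with no inaccessible limit, then some class forcing extension satisfies $\square_{\mu,2}+\SATP(\mu^+)$ for every regular $\mu$.
\end{theorem}

\begin{proof}
Iterate the forcing of Theorem \ref{block}, including its preparation, through the ordinals with full support. Begin with $\mu=\omega_1$. At each later step, let $\lambda$ be the supremum of the supercompacts already used, let $\mu$ be the current $\lambda^+$, and use $\omega$ many supercompacts larger than the forcing so far. The tail from that step on is $\mu$-strategically closed. So ZFC is preserved, as is everything already arranged below $\lambda$. Each such $\lambda$ is singular by hypothesis. Hence every uncountable regular cardinal of the extension is a $\kappa_n$ of some step. Finally, the first step gives $\SATP(\aleph_1)$, and $\square_\omega$ holds trivially.
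\end{proof}

\section{A Forcing Which Cannot Be Anticipated}

This section is not used above. It explains the change of hypothesis in Section 4.

\begin{prop}
Let $\kappa$ be weakly compact. After forcing with $\Sq(\omega_1,\kappa)$, there are a Knaster poset $\QQ$ and a $\QQ$-name $\dot T$ for a $\kappa$-Aronszajn tree such that $E(\QQ,\dot T)$ has a clique of size $\kappa$.
\end{prop}

\begin{proof}
The extension satisfies CH. Call $\nu$ \emph{double} if $|\mathcal C_\nu|=2$. Let $J$ be the ideal of bounded subsets of $\kappa$ all of whose limit points are double. Its members are countable. Let $\QQ$ consist of the pairs $(x,a)$ with $x\subseteq\kappa$ finite, $a\in J$, and $x\cap a=\emptyset$, ordered by reverse inclusion. Let $X$ be the union of the first coordinates of the generic.

\emph{$\QQ$ is Knaster.} Take conditions $(x_i,a_i)$ for $i<\omega_1$. After thinning out and discarding a root, assume that the sets $x_i=\{\xi^l_i:l<n\}$ are disjoint, that $\xi^l_i$ increases with $i$, and that $a_i\cap x_k=\emptyset$ for $i<k$.

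For stationarily many $k$, none of the ordinals $\sup_{i<k}\xi^l_i$ is double. To see this, take in $V$ a countable $K\prec H_\theta$ containing a given condition and names for these sequences and for a club. Take the limit of a $K$-generic $\omega$-sequence in $\Sq$ below that condition, adding no second clubs. It forces $k=K\cap\omega_1$ into the club, and the suprema in question are new points of this limit.

For such $k$, the set $a_k$ meets $x_i$ for only boundedly many $i<k$. Pressing down gives uncountably many pairwise compatible conditions.

\emph{The tree.} Choose $C_\beta\in\mathcal C_\beta$ for limit $\beta$, and let $C_{\beta+1}=\{\beta\}$. Using Todorcevic's walks \cite{todorcevic}, define $e_\beta\colon\beta\to\omega_1$ by
\[
e_\beta(\xi)=\begin{cases}\otp(C_\beta\cap\xi)&\text{if }\xi\in C_\beta,\\ e_{\min(C_\beta\setminus\xi)}(\xi)&\text{otherwise.}\end{cases}
\]
If a limit $\nu\le\beta$ is not double, then $e_\beta$ and $e_\nu$ agree on a tail of $\nu$. This follows by induction on $\beta>\nu$: either $C_\beta\cap\nu=C_\nu$, or $e_\beta$ agrees with $e_{\min(C_\beta\setminus\nu)}$ on a tail of $\nu$. Hence for $\alpha\le\beta$ the set $d_{\alpha\beta}=\{\xi<\alpha:e_\alpha(\xi)\ne e_\beta(\xi)\}$ belongs to $J$.

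Let level $\alpha$ of $T$ consist of the pairs $(\alpha,e_\beta\res(X\cap\alpha))$ for $\beta\ge\alpha$, ordered by extension. By CH the levels have size at most $\aleph_1$. The condition $(\emptyset,d_{\alpha\beta})$ forces $(\alpha,e_\alpha\res X)$ and $(\beta,e_\beta\res X)$ to be comparable. Labeling these nodes $(\alpha,0)$ gives the clique.

\emph{$T$ is Aronszajn.} Suppose that some condition forces a cofinal branch. For each large $\alpha$, choose an extension $(x_\alpha,a_\alpha)$ forcing that its node on level $\alpha$ comes from a particular $e_{\beta_\alpha}$. Pressing down and CH give $\eta<\kappa$ and an unbounded set $\Sigma$ such that, for $\alpha\in\Sigma$:
\begin{itemize}
\item $(x_\alpha\cup a_\alpha\cup d_{\alpha\beta_\alpha})\cap\alpha\subseteq\eta$;
\item $(x_\alpha\cap\alpha,a_\alpha\cap\alpha)$ does not depend on $\alpha$;
\item $x_\alpha\cup a_\alpha$ lies below the next point of $\Sigma$.
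\end{itemize}
For $\alpha<\alpha'$ in $\Sigma$ and $\zeta\in[\eta,\alpha)$, the two conditions have a common extension putting $\zeta$ in $X$. So $e_\alpha(\zeta)=e_{\alpha'}(\zeta)$. Thus a single function $f$ in the $\Sq$-extension agrees with $e_\nu$ on a tail of $\nu$ for every large $\nu>\eta$.

By the $\kappa$-c.c., choose a large $\nu>\eta$ such that each value of $\dot f$ below $\nu$ is decided by a maximal antichain of conditions with domain contained in $\nu$. Let $s(\nu)=\{c\}$ and $\max c<\zeta<\nu$. Take $r\le s\res\nu$ deciding $\dot f(\zeta+1)$, with $\zeta+1\in\dom r\subseteq\nu$. In gluing $r$ to $s$, we may continue $c$ by either $\{\zeta+1,\max\dom r\}$ or $\{\zeta,\zeta+1,\max\dom r\}$. These give different values of $e_\nu(\zeta+1)$. By density, $f$ and $e_\nu$ differ cofinally in $\nu$, a contradiction.
\end{proof}

All finite powers of this $\QQ$ remain c.c.c.\ after countably closed forcing. For each $\alpha$, it is the product of its parts below and above $\alpha$. Its quotient by the lower part therefore has c.c.c.\ square, and so adds no cofinal branch to a tree whose height has uncountable cofinality. These are the two suitability conditions of \cite[Definition 8]{susice}, the second at every $\alpha$ where the proof there uses it. Yet coloring $E(\QQ,\dot T)$ with $\omega_1$ colors collapses $\kappa$.

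\end{document}
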